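\documentclass[11pt]{amsart}

\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title[Vertices of projective polytopes: a short proof]{A short proof of the bounds on the number of vertices of projective polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $n$ points in general position in $\R^d$.

How many of them can always be made vertices of their convex hull by a permissible projective transformation?

Garc\'ia-Col\'in, Montejano and Ram\'irez Alfons\'in bounded this number by means of several constructions and inductions on the rank. We deduce all the upper bounds of their main theorem from one count concerning two monotone sequences. The argument is self-contained, includes Ram\'irez Alfons\'in's bound for McMullen's problem, and gives a stronger estimate when $d\ge5$.
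\end{abstract}

\maketitle

\section{Introduction}

This note is about the following question.

\begin{quote}
How few vertices can we force on the convex hull of $n$ points in general position in $\R^d$, if an opponent may first move the points by a projective transformation?
\end{quote}

A \emph{projective transformation} has the form $T(x)=L(x,1)/\varphi(x,1)$, where $L:\R^{d+1}\to\R^d$ and $\varphi:\R^{d+1}\to\R$ are linear and $\varphi\ne0$. It is \emph{permissible} for $X\subset\R^d$ if its denominator vanishes at no point of $X$. Write $h_0(X,d)$ for the largest number of vertices of $\conv T(X)$ over all permissible $T$, and put
$$H_0(n,d)=\min\{h_0(X,d): X\subset\R^d \text{ in general position},\ |X|=n\}.$$

\subsection{Scope and earlier work}

\subsubsection{McMullen's problem}
McMullen asked for the largest $n=\nu(d)$ with $H_0(n,d)=n$. For $d\ge2$, Larman \cite{Larman} and Ram\'irez Alfons\'in \cite{RA} proved, respectively, the two inequalities
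$$2d+1\le\nu(d)<2d+\left\lceil\frac{d+1}{2}\right\rceil.$$
Garc\'ia-Col\'in, Montejano and Ram\'irez Alfons\'in extended them as follows.

\begin{theorem}[{\cite[Theorem 1]{GMR}}]\label{thm:main}
For integers $d,l\ge1$ and $n\ge2$,
{\small $$H_0(n,d)\left\{\begin{array}{ll}
=2 & \text{if } d=1,\\
=5 & \text{if } d=2,\ n\ge5,\\
\le7 & \text{if } d=3,\ n\ge7,\\
=n & \text{if } d\ge2,\ n\le2d+1,\\
\le n-1 & \text{if } d\ge4,\ n\ge2d+\lceil\frac{d+1}{2}\rceil,\\
\le n-2 & \text{if } d\ge4,\ n\ge2d+\lceil\frac{d+1}{2}\rceil+1,\\
\le n-(l+2) & \text{if } d\ge4,\ 2d+3+l(d-2)\le n<2d+3+(l+1)(d-2).
\end{array}\right.$$}
\end{theorem}

We shall see that its nontrivial upper bounds are special cases of a single inequality.

\begin{theorem}\label{thm:upper}
Let $d\ge2$, $s\ge1$ and $\delta\in\{0,1,2\}$ be integers. Then
$$H_0(n,d)\le n-s-\delta\qquad\text{whenever}\qquad n\ge2d+1+s\left\lfloor\frac d2\right\rfloor+\delta.$$
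\end{theorem}

For $\delta=2$, this replaces $d-2$ by $\lfloor d/2\rfloor$ in the threshold of the last line of Theorem~\ref{thm:main}. That refinement is stated for even $d$ in \cite{GMR}, with a separate argument in an annex. Here it holds for both parities at no extra cost.

\subsubsection{Lawrence oriented matroids}
The proof in \cite{GMR} quotes the fourth and fifth lines of Theorem~\ref{thm:main} from \cite{Larman,RA}. The upper bounds in lines two, three, six and seven are four separate theorems there. The last two of them need inductions on the rank, with cases according to how two paths in a sign matrix pass its corners.

We keep the objects of those proofs. Our configurations realize Lawrence oriented matroids \cite{LW} with the staircase chessboards used in \cite{RA,GMR}. The top and bottom travels, and their relation to interior elements, are due to Ram\'irez Alfons\'in \cite{RA}. We reprove the little that we need of this.

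What is new is the way of counting. Unless the two travels run side by side in different rows, they allow at most $5/2$ vertices per row (Lemma~\ref{lem:count}). They can run side by side only below or above the staircase, so it suffices to count along one stretch where they cross it (Proposition~\ref{prop:window}). This needs no induction on the rank and no special treatment of small dimensions.

\subsection{Paper's organization}
Section~\ref{sec:basic} translates the problem into sign vectors and proves the lower bounds. Section~\ref{sec:setting} describes the configurations and their travels. Section~\ref{sec:upper} contains the count and the proofs of both theorems. Section~\ref{sec:arr} restates the outcome for arrangements of hyperplanes.

\section{Some basic results}\label{sec:basic}

The results of this section are known, and we prove them for completeness.

Let $X=\{x_1,\dots,x_n\}\subset\R^d$ be in general position, and let $y_j\in\R^{d+1}$ be a positive multiple of $(x_j,1)$. A sign vector $\eps\in\{1,-1\}^n$ is a \emph{tope} of $X$ if some linear form $\varphi$ satisfies $\eps_j\varphi(y_j)>0$ for all $j$. Let $\eps^k$ denote $\eps$ with its $k$-th sign reversed. An index $k$ is \emph{extreme} for the tope $\eps$ if $\eps^k$ is also a tope. The \emph{size} of a tope is its number of extreme indices.

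\begin{lemma}[cf.\ \cite{CS}]\label{lem:dictionary}
$h_0(X,d)$ is the largest size of a tope of $X$.
\end{lemma}

\begin{proof}
A singular transformation is a nonsingular one with the same denominator followed by an affine map, so it yields no more vertices. Let then $T$ be nonsingular and permissible, with denominator $\varphi$. The signs of the numbers $\varphi(y_j)$ form a tope $\eps$, and every tope arises in this way. The affine functions of $T(x)$ are the quotients $\psi(x,1)/\varphi(x,1)$ with $\psi$ linear. Now $T(x_k)$ is a vertex exactly when one of them is negative at $x_k$ and positive at the other points, that is, when $\eps^k$ is a tope.
\end{proof}

The next statement is Larman's \cite{Larman}. The nearest point argument follows B\'ar\'any \cite{Barany} and Sober\'on and Strausz \cite{SS}.

\begin{proposition}\label{prop:larman}
If $d\ge2$ and $n\le2d+1$, then $H_0(n,d)=n$.
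\end{proposition}

\begin{proof}
By adding points we may assume $n=2d+1$. The vectors $(\varphi(y_1),\dots,\varphi(y_n))$, with $\varphi$ linear, form a subspace $W\subset\R^n$ of dimension $d+1$, whose nonzero members have at most $d$ zero coordinates. Let $w_1,\dots,w_n$ be the images of the unit vectors in $\R^n/W\cong\R^d$ (a Gale transform). Their linear dependencies are the members of $W$, so any $d$ of them are independent.

For a set $S$ of indices equipped with signs $\eps_j$, write $K(S)=\conv\{\eps_jw_j:j\in S\}$. Choose a set $F$ of $d$ indices, and signs on it, so that $K(F)$ is as close to $0$ as possible. Let $z\ne0$ be its point nearest to $0$. On the set $G$ of the other $d+1\ge3$ indices, choose signs with $0\in K(G)$. After reversing all signs on $G$ if necessary, two indices $k=k_1,k_2$ of $G$ satisfy $\langle z,\eps_kw_k\rangle\le0$. For each of them, $K(F\cup\{k\})$ comes closer to $0$ than $z$ does. It therefore contains $0$, since otherwise its nearest point would lie in the convex hull of $d$ of its generators, contrary to the choice of $F$.

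Thus, for each $S\in\{G,F\cup\{k_1\},F\cup\{k_2\}\}$, there is a linear form $\varphi$ such that $\eps_j\varphi(y_j)$ is positive on $S$ and zero off $S$. The $d$ vectors $y_j$ with $j\notin S$ are independent, so a small perturbation of $\varphi$ gives them any signs we wish. Hence $\eps$ is a tope and all indices outside $S$ are extreme. No index lies in all three sets, so $\eps$ has size $n$.
\end{proof}

\begin{proposition}[{\cite[Section 6]{GMR}}]\label{prop:plane}
If $n\ge5$, then $H_0(n,2)\ge5$.
\end{proposition}

\begin{proof}
On the sphere of unit linear forms, the great circles $\{\varphi:\varphi(y_j)=0\}$ have no triple point. Topes correspond to their regions, and extreme indices to sides. Five circles have a pentagonal region by Proposition~\ref{prop:larman}. Each further circle either misses a given region with $r\ge5$ sides, or cuts it into two regions with $r+4\ge9$ sides in total. So some region always has at least five sides.
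\end{proof}

\section{Oriented matroid setting}\label{sec:setting}

\subsection{Lawrence configurations}
Fix $d\ge2$ and integers $1=c_0<c_1<\dots<c_d=n$, called \emph{corners}. For \emph{rows} $0\le i\le d$ and \emph{columns} $1\le j\le n$, put
$$a_{i,j}=(-1)^{\max\{j-c_i,\,0\}},\qquad y_j=\left(a_{0,j},\ a_{1,j}N^{j},\ \dots,\ a_{d,j}N^{dj}\right).$$
So row $i$ is constant up to column $c_i$ and alternates from there on. In the language of \cite{GMR}, the chessboard has the sequence $(c_1-c_0,\dots,c_d-c_{d-1})$.

The determinant of any $d+1$ of the $y_j$ is a nonzero polynomial in $N$, because by the rearrangement inequality just one term of its expansion has the highest degree. Fix $N>d^2$ which is a root of none of these polynomials. Since $a_{d,j}=1$, the $y_j$ are positive multiples of vectors $(x_j,1)$, and the $x_j$ form a set $X_c\subset\R^d$ in general position.

For $1\le j<n$, \emph{step} $j$ leads from column $j$ to column $j+1$. Given a sign vector $\eps$, row $i$ is \emph{open} at step $j$ if $\eps_ja_{i,j}=\eps_{j+1}a_{i,j+1}$, and \emph{closed} otherwise. A \emph{path} for $\eps$ is a sequence of rows $m_1\le\dots\le m_n$ in which $m_j=m_{j+1}$ only if this row is open at step $j$.

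\begin{lemma}\label{lem:path}
Every tope of $X_c$ has a path.
\end{lemma}

\begin{proof}
Suppose that $\sum_{i=0}^d\eps_j\lambda_ia_{i,j}N^{ij}>0$ for all $j$, and let $m_j$ be the index of a largest term of the $j$-th sum. That term is positive, and no term exceeds $d$ times it in absolute value. For $i=m_j$ and $i'=m_{j+1}$ we get
$$|\lambda_{i'}|N^{i'j}\le d\,|\lambda_i|N^{ij},\qquad|\lambda_i|N^{i(j+1)}\le d\,|\lambda_{i'}|N^{i'(j+1)}.$$
Multiplying gives $N^{i-i'}\le d^2<N$, so $i\le i'$. If $i=i'$, then $\eps_ja_{i,j}$ and $\eps_{j+1}a_{i,j+1}$ both have the sign of $\lambda_i$, so row $i$ is open at step $j$.
\end{proof}

\subsection{Top and bottom travels}
Fix a tope $\eps$ of $X_c$. Its \emph{top travel} $p$ and \emph{bottom travel} $q$ are the greedy paths from the two ends:
\begin{align*}
p_1&=0, & p_{j+1}&=\begin{cases}p_j&\text{if row $p_j$ is open at step $j$,}\\ p_j+1&\text{otherwise,}\end{cases}\\
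q_n&=d, & q_j&=\begin{cases}q_{j+1}&\text{if row $q_{j+1}$ is open at step $j$,}\\ q_{j+1}-1&\text{otherwise.}\end{cases}
\end{align*}
A path cannot stay in a closed row, so induction from either end gives
\begin{equation}\label{eq:sandwich}
p_j\le m_j\le q_j\qquad\text{for every path $m$ for $\eps$.}
\end{equation}
By Lemma~\ref{lem:path}, the travels are therefore well defined and the \emph{gap} $g_j=q_j-p_j$ is nonnegative. Call column $k$ \emph{active} if
$$p_{k-1}<p_k,\qquad\text{or}\qquad q_k<q_{k+1},\qquad\text{or}\qquad g_k\ge2,$$
where the first option is omitted for $k=1$ and the second for $k=n$.

\begin{lemma}\label{lem:active}
If $k$ is extreme but not active, then $k\in\{1,n\}$ and $g_k=1$.
\end{lemma}

\begin{proof}
Let $m$ be a path for the tope $\eps^k$. Passing from $\eps$ to $\eps^k$ exchanges open and closed at steps $k-1$ and $k$, and changes nothing else. If $k>1$, the induction behind \eqref{eq:sandwich} still gives $m_{k-1}\ge p_{k-1}=p_k$. Row $p_k$ is open at step $k-1$ for $\eps$, hence closed for $\eps^k$, and so $m_k>p_k$. In the same way $m_k<q_k$ if $k<n$. Also $m_1\ge p_1$ and $m_n\le q_n$. Since $g_k\le1$, the claim follows.
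\end{proof}

Step $j$ is a \emph{pause} if $(p_j,q_j)=(p_{j+1},q_{j+1})$. The pause is \emph{wide} if $g_j\ge1$. At a pause, rows $p_j$ and $q_j$ are both open, so $a_{i,j}a_{i,j+1}$ has the same value for these two rows. This value is $-1$ exactly when $j\ge c_i$. Hence
\begin{equation}\label{eq:pause}
j<c_{p_j}\quad\text{or}\quad j\ge c_{q_j}\qquad\text{for every pause $j$.}
\end{equation}

\begin{example}
Let $d=2$, $c=(1,3,6)$ and $\eps=(+,-,+,+,+,+)$. The pairs $(p_j,q_j)$ are
$$(0,0),\ (0,1),\ (0,2),\ (1,2),\ (2,2),\ (2,2).$$
Step $5$ is the only pause, and it is not wide. The first five columns are active, and the sixth is not extreme.
\end{example}

\section{Upper bounds for $H_0(n,d)$}\label{sec:upper}

\subsection{Counting along the travels}
We keep the tope $\eps$ and its travels. A \emph{segment} is a nonempty interval of columns $[u,v]$ such that
\begin{itemize}
\item $u=1$ or step $u-1$ is a pause,
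\item $v=n$ or step $v$ is a pause,
\item none of the steps $u,\dots,v-1$ is a wide pause.
\end{itemize}

\begin{lemma}\label{lem:count}
A segment $[u,v]$ has at most $\frac52(q_v-p_u)-g_u-g_v$ active columns.
\end{lemma}

\begin{proof}
If one of the steps $j=u,\dots,v-1$ is a pause, then $g_j=g_{j+1}=0$ and $q_j=p_{j+1}$. The bounds for the segments $[u,j]$ and $[j+1,v]$ then add up to the bound for $[u,v]$. We may thus assume that $p+q$ increases at each of these steps. Putting $h=q_v-p_u$, we see that the number of columns is at most
$$1+(p_v+q_v)-(p_u+q_u)=2h+1-g_u-g_v.$$
This is enough when $h\ge2$.

Let $h\le1$. A column $k\in[u,v]$ with $(p_k,q_k)=(p_u,q_v)$ is not active, so if there is one, at most $2h-g_u-g_v$ columns are active. If there is none, then $h=1$ and only the pairs $(p_u,p_u)$ and $(q_v,q_v)$ occur, each at most once. In this case there are at most two columns, and $g_u=g_v=0$.
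\end{proof}

Below, $\mathbf 1_P$ is $1$ if the statement $P$ holds and $0$ otherwise.

\begin{proposition}\label{prop:window}
For every tope of $X_c$ there are rows $\alpha,\beta$ with $\beta-\alpha\ge2$ such that the number of extreme columns in $[c_\alpha,c_\beta]$ is at most
$$\tfrac52(\beta-\alpha)-\mathbf 1_{\alpha>0}-\mathbf 1_{\beta<d}.$$
\end{proposition}

\begin{proof}
Call a wide pause $j$
\begin{itemize}
\item \emph{early} if $(p_j,q_j)=(0,1)$, or if $j<c_{p_j}$ and $p_j\le d-2$;
\item \emph{late} if $(p_j,q_j)=(d-1,d)$, or if $j\ge c_{q_j}$ and $q_j\ge2$.
\end{itemize}
By \eqref{eq:pause}, every wide pause is early or late. Let $v$ be the first late pause, with $v=n$ if there is none. Let $u-1$ be the last wide pause before $v$, with $u=1$ if there is none. Then $[u,v]$ is a segment, and step $u-1$ is early if $u>1$. Put $\alpha=p_u$ and $\beta=q_v$. The definitions give $\alpha\le d-2$, $\beta\ge2$, and
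\begin{equation}\label{eq:ends}
u\le c_\alpha\text{ and }g_u\ge1\ \text{ if }\alpha>0,\qquad v\ge c_\beta\text{ and }g_v\ge1\ \text{ if }\beta<d.
\end{equation}

Suppose that $\beta-\alpha\le1$. Then $\alpha>0$ and $\beta<d$, so \eqref{eq:ends} gives $\alpha<q_u\le\beta$ and $\alpha\le p_v<\beta$. Hence $\beta=\alpha+1$ and $(p_j,q_j)=(\alpha,\beta)$ throughout $[u,v]$. As $u\le c_\alpha<c_\beta\le v$, step $u$ is a wide pause inside the segment, which is impossible. Thus $\beta-\alpha\ge2$.

Lemma~\ref{lem:count} bounds the number of active columns of $[u,v]$. By Lemma~\ref{lem:active}, any other extreme column $k\in[c_\alpha,c_\beta]$ is missed either \emph{on the left} ($k<u$ or $k=1$) or \emph{on the right} ($k>v$ or $k=n$). We check that at most $g_u-\mathbf 1_{\alpha>0}$ columns are missed on the left.
\begin{itemize}
\item If $\alpha>0$, then none is missed and $g_u\ge1$, by \eqref{eq:ends}.
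\item If $u=1$, then only column $1$ can be missed, and only when $g_u=1$.
\item If $\alpha=0$ and $u>1$, then $(p_u,q_u)=(0,1)$ and $g_u=1$. By Lemma~\ref{lem:active}, an extreme column $k<u$ is the last one with $q_k=0$ or, if $q_1=1$, is column $1$. So at most one is missed.
\end{itemize}
Symmetrically, at most $g_v-\mathbf 1_{\beta<d}$ columns are missed on the right. Adding these two numbers to the bound of Lemma~\ref{lem:count} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}
Write $\delta=\delta_1+\delta_2$ with $\delta_1,\delta_2\in\{0,1\}$. Since $n-1\ge2d+s\lfloor d/2\rfloor+\delta$, we can choose the corners so that
$$c_i-c_{i-1}\ge2+s\,\mathbf 1_{i\text{ even}}+\delta_1\mathbf 1_{i=1}+\delta_2\mathbf 1_{i=d}\qquad(1\le i\le d).$$
Take any tope of $X_c$, let $\alpha,\beta$ be given by Proposition~\ref{prop:window}, and put $h=\beta-\alpha\ge2$. The interval $[c_\alpha,c_\beta]$ has at least
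$$1+2h+s\lfloor h/2\rfloor+\delta_1\mathbf 1_{\alpha=0}+\delta_2\mathbf 1_{\beta=d}$$
columns, of which at most $2h+\lfloor h/2\rfloor-\mathbf 1_{\alpha>0}-\mathbf 1_{\beta<d}$ are extreme. So at least
$$1+(s-1)\lfloor h/2\rfloor+\delta_1+\delta_2\ge s+\delta$$
columns are not extreme. By Lemma~\ref{lem:dictionary}, $h_0(X_c,d)\le n-s-\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We go through the lines in order.
\begin{itemize}
\item For $d=1$, the convex hull of two or more points has two vertices.
\item For $d\in\{2,3\}$ and $n\ge2d+1$, we have $H_0(n,d)\le2d+1$. This is trivial if $n=2d+1$, and otherwise it is Theorem~\ref{thm:upper} with $s=n-2d-1$ and $\delta=0$. Proposition~\ref{prop:plane} gives equality for $d=2$.
\item The fourth line is Proposition~\ref{prop:larman}.
\item Since $\lceil\frac{d+1}{2}\rceil=1+\lfloor\frac d2\rfloor$, the fifth and sixth lines are Theorem~\ref{thm:upper} with $s=1$ and with $\delta=0$ and $\delta=1$, respectively.
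\item Since $d-2\ge\lfloor\frac d2\rfloor$ for $d\ge4$, the last line follows from Theorem~\ref{thm:upper} with $s=l$ and $\delta=2$.\qedhere
\end{itemize}
\end{proof}

\section{Arrangements of hyperplanes}\label{sec:arr}

The vectors $y_j$ define a simple arrangement of $n$ hyperplanes in $\mathbb P^d$. Its cells correspond to the pairs $\pm\eps$ of topes, and the facets of a cell to the extreme indices. Under the hypotheses of Theorem~\ref{thm:upper}, we have therefore constructed a simple arrangement in which no cell has more than $n-s-\delta$ facets. Taking $s=1$ gives $H_0(n,d)\le\lfloor5d/2\rfloor$ for all $n\le\lfloor5d/2\rfloor+3$. This suggests a weaker form of a question in \cite[Section 6]{GMR}, where the bound $2d+1$ is proposed.

\begin{question}
For $d\ge4$, does $H_0(n,d)\le\lfloor5d/2\rfloor$ hold for every $n$?
\end{question}

\end{document}
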